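# Gabor frames of hyperbolic secant type: the sharp theorem for product sets and the failure of the Baranov–Belov conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g(t)=(e^{at}+e^{-bt})^{-1}$ with $\operatorname{Re}a,\operatorname{Re}b>0$, and let $\Lambda,M\subset\mathbb R$ be separated. We prove that the Gabor system of $g$ over $\Lambda\times M$ is a frame if and only if $D^-(\Lambda)D^-(M)>1$, and a Riesz sequence if and only if $D^+(\Lambda)D^+(M)<1$. The sharp frame criterion was previously known when one factor is a lattice. Baranov and Belov conjectured that the density criterion holds for all separated subsets of the plane. We disprove this for all $a,b$ and at arbitrarily large density. For the usual hyperbolic secant it fails even for lattices. In fact, Gaussians are the only Schwartz windows with the conjectured property.

## 1. Introduction

For $z=(x,\omega)\in\mathbb R^2$ put $\pi(z)h(t)=e^{2\pi i\omega t}h(t-x)$, and let $\mathcal G(h,S)=\{\pi(z)h:z\in S\}$. We write $D^-$ and $D^+$ for the lower and upper Beurling densities, on the line or in the plane. Throughout,
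$$
g(t)=\frac1{e^{at}+e^{-bt}},\qquad a,b\in\mathbb C,\quad \operatorname{Re}a>0,\ \operatorname{Re}b>0 .
$$

### Previous results

For the Gaussian and separated $S$, the Gabor system is a frame for $L^2(\mathbb R)$ if and only if $D^-(S)>1$ (Lyubarskii [L], Seip and Wallstén [S, SW]). This condition is necessary for every Schwartz window [AFK, GOR]. The following is known about sufficiency.

* **Rectangular lattices.** Janssen and Strohmer [JS] proved that the hyperbolic secant gives a frame over $\alpha\mathbb Z\times\beta\mathbb Z$ exactly when $\alpha\beta<1$. De Dios Pont, Gröchenig, Liehr, Shafkulovska and Taylor [DGLST] recently proved this for all continuous integrable totally positive windows.
* **One irregular factor.** Gröchenig, Romero and Stöckler [GRS1, GRS2] treated $\Lambda\times\alpha\mathbb Z$ for the hyperbolic secant, including multi-window systems formed from its derivatives. Baranov and Belov [BB] proved, for all $a,b$ and separated $\Lambda$, that $\mathcal G(g,\Lambda\times\alpha\mathbb Z)$ and $\mathcal G(g,\alpha\mathbb Z\times\Lambda)$ are frames exactly when $D^-(\Lambda)>\alpha$. See [UZ] for other ratios of exponential polynomials.
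* **Two irregular factors.** A characterization is known for the Cauchy kernel [BKL]. For $g$, the best result we know is due to Gagnaire [Ga]. It gives a frame, with explicit bounds, when $\Lambda$ has bounded gaps and the largest gap of $M$ is below an explicit threshold depending on $g$ and $\Lambda$. As noted in [Ga], it does not reach the critical density.

The following conjecture was made in [BB] and is restated as open in [Ga].

**Conjecture (Baranov–Belov).** For separated $S\subset\mathbb R^2$, the system $\mathcal G(g,S)$ is a frame if and only if $D^-(S)>1$.

### New results

We first solve the problem for all product sets, allowing multiplicities in one factor. For a bounded function $m:\Lambda\to\{1,2,\dots\}$, put $n_\Lambda(I)=\sum_{\lambda\in\Lambda\cap I}m(\lambda)$ and
$$
D^-(\Lambda,m)=\lim_{r\to\infty}\inf_{|I|=r}\frac{n_\Lambda(I)}{r},\qquad
D^+(\Lambda,m)=\lim_{r\to\infty}\sup_{|I|=r}\frac{n_\Lambda(I)}{r},
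$$
where $I$ runs over intervals.

**Theorem 1.** Let $\Lambda,M\subset\mathbb R$ be nonempty separated sets, let $m$ be bounded, and put
$$
\mathcal G=\{e^{2\pi i\mu t}g^{(j)}(t-\lambda):\ \lambda\in\Lambda,\ \mu\in M,\ 0\le j<m(\lambda)\}.
$$

(i) $\mathcal G$ is a frame for $L^2(\mathbb R)$ if and only if $D^-(\Lambda,m)\,D^-(M)>1$.

(ii) $\mathcal G$ is a Riesz sequence if and only if $D^+(\Lambda,m)\,D^+(M)<1$.

In particular, $\mathcal G(g,\Lambda\times M)$ is a frame if and only if $D^-(\Lambda)D^-(M)>1$.

The main theorem of [BB] is the case of (i) in which $m\equiv1$ and one factor is $\alpha\mathbb Z$. For a comparison with [Ga], take $\Lambda=\frac95\mathbb Z\cup(\frac95\mathbb Z+\frac15)$. For the exponents $3$ and $4$, [Ga] obtains a frame when the gaps of $M$ are at most $0.59$. By Theorem 1 the exact condition is $D^-(M)>0.9$, for all exponents. Unlike [Ga], we do not give explicit frame bounds.

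The separation hypothesis can be removed.

**Corollary 2.** For countable sets $\Lambda,M\subset\mathbb R$, the system $\mathcal G(g,\Lambda\times M)$ is a frame if and only if $\Lambda$ and $M$ are finite unions of separated sets and contain separated subsets $\Lambda'$, $M'$ with $D^-(\Lambda')D^-(M')>1$.

Thus the conjecture holds for product sets. In general it is false, and no larger density threshold repairs it.

**Theorem 3.** (i) For all $a,b$ and every $D>0$ there is a separated set $S\subset\mathbb R^2$ with $D^-(S)=D^+(S)=D$ such that $\mathcal G(g,S)$ is not complete in $L^2(\mathbb R)$.

(ii) Let $a=b=\pi$. For every $\varepsilon>0$, the Gabor system of $g$ over the lattice
$$
\{(\varepsilon k,\ \varepsilon k+\sqrt7\,n):k,n\in\mathbb Z\},
$$
which has density $1/(\varepsilon\sqrt7)$, is not a frame.

By dilation, (ii) gives lattice counterexamples for all $a=b>0$. It also shows that the columns $\{\lambda\}\times M$ in Theorem 1 cannot be translated independently.

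**Theorem 4.** Let $h\ne0$ be a Schwartz function. Then $\mathcal G(h,S)$ is a frame for every separated $S$ with $D^-(S)>1$ if and only if $h(t)=e^{-c_2t^2+c_1t+c_0}$ with $c_j\in\mathbb C$ and $\operatorname{Re}c_2>0$.

### Method

When neither factor is a lattice, the usual reduction to shift-invariant spaces is unavailable. Instead we construct a bounded, invertible change of basis. It turns the translates $g(t-\lambda)$ into multiples of the exponentials $e^{(b+(a+b)n)t}$, $n\in\mathbb Z$, all divided by one function that depends on $\Lambda$. This operation commutes with modulations. A Laplace transform then converts the Gabor problem into a sampling problem in a weighted Fock space, where $\Lambda$ determines the weight and $M$ determines the sampling set.

The substitution $w=e^{(a+b)t}$ and the associated canonical product were used in [BB] for integer translates.

## 2. Quoted results

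Write $\mathcal V_hf(z)=\langle f,\pi(z)h\rangle$.

**Fact A** (see [Gr, Chapters 11–12] and [GOR, Section 2]). Let $h$ be a Schwartz function. If $f$ is Schwartz, so is $\mathcal V_hf$. If a family $(z_i)$ has at most $n_0$ members in each unit square, then $\sum_i|\mathcal V_hf(z_i)|^2\le C(h,n_0)\|f\|_2^2$ for all $f\in L^2(\mathbb R)$.

**Fact B** ([GOR, Lemma 2.2 and Corollary 3.3]). Let $h$ be Schwartz and let $\mathcal G(h,S)$ be a frame. Then $S$ is a finite union of separated sets. Moreover, if $f$ is a tempered distribution such that $\mathcal V_hf$ is bounded and vanishes on $S$, then $f=0$.

Next let $\varphi:\mathbb C\to\mathbb R$ be smooth, with $\Delta\varphi=\varphi_{xx}+\varphi_{yy}$ bounded above and below by positive constants. Let $\mathcal F_\varphi$ be the Hilbert space of entire functions with $\int_{\mathbb C}|F|^2e^{-2\varphi}\,dA<\infty$. Put $d\nu_\varphi=\frac1{2\pi}\Delta\varphi\,dA$ and
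$$
D_\varphi^-(Z)=\liminf_{r\to\infty}\inf_{z}\frac{\#(Z\cap B(z,r))}{\nu_\varphi(B(z,r))},\qquad
D_\varphi^+(Z)=\limsup_{r\to\infty}\sup_{z}\frac{\#(Z\cap B(z,r))}{\nu_\varphi(B(z,r))}.
$$

**Fact C** (Berndtsson and Ortega-Cerdà [BO]; Ortega-Cerdà and Seip [OS]). For separated $Z\subset\mathbb C$, the map
$$
R_Z:\mathcal F_\varphi\to\ell^2(Z),\qquad R_ZF=\big(F(z)e^{-\varphi(z)}\big)_{z\in Z},
$$
is bounded. It is bounded below if and only if $D_\varphi^-(Z)>1$. It is onto if and only if $D_\varphi^+(Z)<1$.

(In [OS] the symbol $\Delta$ means $\partial\bar\partial$, and the critical value appears as $2/\pi$.)

Finally, for a family $(h_i)$ in $L^2(\mathbb R)$ we call $f\mapsto(\int fh_i)_i$ its *coefficient map*. The family is a frame if and only if this map is bounded and bounded below from $L^2$ to $\ell^2$. It is a Riesz sequence if and only if the map is bounded and onto.

## 3. Proof of Theorem 1 for relatively dense $\Lambda$

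In this section, distinct points of $\Lambda$ are at distance at least $\delta>0$, and every closed interval of length $L$ meets $\Lambda$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $a,b,\Lambda,m,M$. Put
$$
c=a+b,\qquad \sigma=\operatorname{Re}c,\qquad \beta=\operatorname{Re}b,\qquad \kappa=\min(\operatorname{Re}a,\operatorname{Re}b).
$$
With $s_+=\max(s,0)$ we have
$$
\beta s-\sigma s_+\le-\kappa|s|,\qquad |1+e^{cs}|\asymp e^{\sigma s_+}\qquad(s\in\mathbb R).\tag{1}
$$
The second relation holds because the quotient of its two sides is continuous, has no real zero, and tends to $1$ at $\pm\infty$.

Let $g_j(t)=e^{bt}(1+e^{ct})^{-j}$ for $j\ge1$. Then $g_1=g$, each $g_j$ decays exponentially, and
$$
g_j'=(b-jc)g_j+jc\,g_{j+1}.
$$
So $g$ is a Schwartz function, and $(g,g',\dots,g^{(l-1)})$ is obtained from $(g_1,\dots,g_l)$ by an invertible triangular matrix.

List $\Lambda$ as a nondecreasing sequence $(\lambda_k)_{k\in\mathbb Z}$, repeating each $\lambda$ exactly $m(\lambda)$ times. Put $j_k=j$ if $\lambda_k$ is the $j$-th occurrence of its value, and let
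$$
u_k(t)=g_{j_k}(t-\lambda_k).
$$
Since $m$ is bounded, it suffices to prove Theorem 1 for the family $\{e^{2\pi i\mu t}u_k(t)\}_{k\in\mathbb Z,\,\mu\in M}$. We will repeatedly use that
$$
\sup_{t\in\mathbb R}\sum_k e^{-\epsilon|t-\lambda_k|}<\infty\qquad\text{for each }\epsilon>0.\tag{2}
$$

### 3.1. Canonical products

Let $w_k=e^{c\lambda_k}$. For $n\in\mathbb Z$ define
$$
P_n(w)=\prod_{k\ge n}\Big(1+\frac w{w_k}\Big)\prod_{k<n}\Big(1+\frac{w_k}w\Big),\qquad
\Phi_n(t)=\sigma\sum_{k\ge n}(t-\lambda_k)_++\sigma\sum_{k<n}(\lambda_k-t)_+ .
$$
The function $P_n$ is holomorphic in $\mathbb C\setminus\{0\}$. Its zeros are the points $-e^{c\lambda}$, $\lambda\in\Lambda$, with multiplicities $m(\lambda)$. Directly from the definitions,
$$
P_n(w)=\frac w{w_n}P_{n+1}(w),\tag{3}
$$
$$
\Phi_n(\lambda_n)=0,\qquad \Phi_n(t)\ge\sigma(t-\lambda_n)_+,\qquad \lim_{|t|\to\infty}\Phi_n(t)=\infty.\tag{4}
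$$

For $w\neq0$ we always define $t\in\mathbb R$ by $|w|=e^{\sigma t}$. Put $p_k(w)=|w+w_k|/\max(|w|,|w_k|)$. Then
$$
|1+w/w_k|=p_k(w)e^{\sigma(t-\lambda_k)_+},\qquad |1+w_k/w|=p_k(w)e^{\sigma(\lambda_k-t)_+},
$$
and
$$
|P_n(w)|=e^{\Phi_n(t)}\prod_kp_k(w),\qquad |p_k(w)-1|\le e^{-\sigma|t-\lambda_k|}.\tag{5}
$$
By (2), all subproducts of $\prod_kp_k(w)$ are bounded above by one constant. Also, only boundedly many factors are below $1/2$, and the product of the others is bounded below. Hence, on any set where the $p_k$ have a common positive lower bound,
$$
|P_n(w)|\asymp e^{\Phi_n(t)}\qquad\text{uniformly in }n\text{ and }w.\tag{6}
$$

Let $\eta=1-e^{-\sigma\delta/2}$. Estimate (6) applies on the following three sets.

* The curve $w=e^{ct}$, $t\in\mathbb R$. This follows from (1).
* The circles $|w|=e^{\sigma t}$ with $\operatorname{dist}(t,\Lambda)\ge\delta/2$. There $p_k\ge\eta$ for all $k$.
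* The circles $\Gamma_\lambda=\{w:|1+we^{-c\lambda}|=\eta\}$, $\lambda\in\Lambda$. On and inside $\Gamma_\lambda$ we have $|t-\lambda|\le\delta/2$. So on $\Gamma_\lambda$ we have $p_k\ge\eta$ if $\lambda_k\ne\lambda$, while $p_k\ge\eta/2$ if $\lambda_k=\lambda$.

### 3.2. The change of basis

On $\Omega=\mathbb C\setminus(\{0\}\cup\{-w_k:k\in\mathbb Z\})$ define
$$
U_k(w)=\frac{e^{-b\lambda_k}}{(1+w/w_k)^{j_k}},\qquad V_n(w)=\frac{e^{-b\lambda_n}}{P_n(w)}.
$$
Then $u_k(t)=e^{bt}U_k(e^{ct})$. Define likewise $v_n(t)=e^{bt}V_n(e^{ct})$. By (1), (4) and (6),
$$
|v_n(t)|\lesssim e^{-\kappa|t-\lambda_n|},\qquad |v_n(\lambda_n)|\asymp1.\tag{7}
$$
By (3), there are constants $\gamma_n\neq0$ such that
$$
V_n(w)=\gamma_n\frac{w^n}{P_0(w)}.\tag{8}
$$

**Lemma 5.** There are mutually inverse matrices $A$ and $B$ with $|A_{nk}|+|B_{kn}|\lesssim e^{-\kappa|\lambda_n-\lambda_k|}$ such that, in $L^2(\mathbb R)$,
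$$
v_n=\sum_kA_{nk}u_k,\qquad u_k=\sum_nB_{kn}v_n .
$$
In particular, $A$ and $B$ are bounded on $\ell^2(\mathbb Z)$, by (2) and Schur's test.

*Proof.* **The matrix $A$.** Write the principal part of $V_n$ at $-e^{c\lambda}$ as $\sum_{k:\lambda_k=\lambda}A_{nk}U_k$. Apply Cauchy's estimate in the variable $1+w/w_k$. Together with (6), (4) and (1), it gives
$$
|A_{nk}|\le e^{\beta\lambda_k}\eta^{j_k}\max_{\Gamma_{\lambda_k}}|V_n|
\lesssim e^{\beta(\lambda_k-\lambda_n)-\sigma(\lambda_k-\lambda_n)_+}\le e^{-\kappa|\lambda_k-\lambda_n|}.
$$
Fix $n$ and $w\in\Omega$. Apply the residue theorem to $V_n(\zeta)/(\zeta-w)$ on annuli $e^{\sigma t_-}<|\zeta|<e^{\sigma t_+}$, where $t_\pm\to\pm\infty$ and $\operatorname{dist}(t_\pm,\Lambda)\ge\delta/2$. By (4) and (6), $V_n\to0$ uniformly on the boundary circles, so the boundary integrals tend to zero. Thus $V_n$ is the sum of its principal parts: $V_n=\sum_kA_{nk}U_k$ on $\Omega$.

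**The matrix $B$.** Since $j_k\le m(\lambda_k)$, the function $U_kP_0$ is holomorphic in $\mathbb C\setminus\{0\}$. By (8), its Laurent expansion can be written as $U_k=\sum_nB_{kn}V_n$ on $\Omega$. Here $B_{kn}$ is the mean value of the holomorphic function $U_k/V_n$ over any circle centred at $0$. On the circle $|w|=e^{\sigma\lambda_n}$, (4) and (5) give
$$
\Big|\frac{U_k(w)}{V_n(w)}\Big|
=e^{\beta(\lambda_n-\lambda_k)-j_k\sigma(\lambda_n-\lambda_k)_+}\cdot p_k(w)^{-j_k}\prod_lp_l(w).
$$
The factor $p_k$ occurs $m(\lambda_k)$ times in the product. So $p_k^{-j_k}\prod_lp_l$ is a subproduct, and is bounded. By (1), $|B_{kn}|\lesssim e^{-\kappa|\lambda_n-\lambda_k|}$.

**The matrices are inverse to each other.** On a compact subset of $\Omega$ the $p_k$ have a common positive lower bound. Hence
$$
|U_k(w)|+|V_k(w)|\lesssim e^{-\beta\lambda_k-\sigma(t-\lambda_k)_+}\le e^{-\beta t}
$$
there, uniformly in $k$. The rows of $A$ and $B$ are bounded in $\ell^1$. We may therefore substitute one expansion into the other:
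$$
V_n=\sum_l(AB)_{nl}V_l,\qquad U_k=\sum_l(BA)_{kl}U_l,
$$
with locally uniform convergence in $\Omega$. Multiplying the first identity by $P_0$ and comparing Laurent coefficients on a circle in $\Omega$ gives $AB=\mathrm{Id}$. Multiplying the second by $(1+w/w_l)^{j_l-1}$ and integrating over $\Gamma_{\lambda_l}$ gives $BA=\mathrm{Id}$.

Finally, put $w=e^{ct}$ and multiply by $e^{bt}$. This gives the stated expansions pointwise. They also converge absolutely in $L^2$, since $(u_k)$ and $(v_n)$ are bounded in $L^2$. ∎

Let $T_u$ and $T_v$ be the coefficient maps of $\{e^{2\pi i\mu t}u_k\}$ and $\{e^{2\pi i\mu t}v_n\}$, both indexed by $\mathbb Z\times M$. Lemma 5 gives
$$
T_v=(A\otimes \mathrm{Id})T_u,\qquad T_u=(B\otimes \mathrm{Id})T_v .
$$
The operators $A\otimes\mathrm{Id}$ and $B\otimes\mathrm{Id}$ are bounded and mutually inverse on $\ell^2(\mathbb Z\times M)$. So it suffices to study $T_v$.

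### 3.3. Passage to a Fock space

In the sense of distributions, $\Phi_0''=\sigma\sum_k\delta_{\lambda_k}$. Choose an even, smooth, compactly supported $\rho\ge0$ that has integral $1$ and is positive on $[-L,L]$. Put $\psi=\Phi_0*\rho$. Then $\psi''(t)=\sigma\sum_k\rho(t-\lambda_k)$, and
$$
\psi''\asymp1,\qquad \int_I\psi''=\sigma\,n_\Lambda(I)+O(1),\qquad \psi=\Phi_0+O(1),\tag{9}
$$
uniformly over bounded intervals $I$. The last relation holds because $\Phi_0(t+s)+\Phi_0(t-s)-2\Phi_0(t)$ is bounded for $t\in\mathbb R$ and $s\in\operatorname{supp}\rho$.

Let $\psi^*(x)=\sup_t(xt-\psi(t))$ be the Legendre transform. It is smooth, $(\psi^*)'=(\psi')^{-1}$, and $(\psi^*)''\asymp1$. Hence the weight
$$
\varphi(z)=\psi^*(\operatorname{Re}z)
$$
satisfies $\Delta\varphi\asymp1$, as Fact C requires.

The next lemma is a weighted Paley–Wiener theorem of a known type (compare [LY]). We include the proof.

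**Lemma 6.** The map $\mathcal Lf(z)=\int_{\mathbb R}f(t)e^{zt-\psi(t)}\,dt$ is an isomorphism of $L^2(\mathbb R)$ onto $\mathcal F_\varphi$.

*Proof.* Since $\psi$ grows quadratically, $\mathcal Lf$ is entire. By Plancherel's theorem on vertical lines and Tonelli's theorem,
$$
\|\mathcal Lf\|_{\mathcal F_\varphi}^2=2\pi\int_{\mathbb R}|f(t)|^2\Big(\int_{\mathbb R}e^{-2(\psi^*(x)+\psi(t)-xt)}\,dx\Big)dt.\tag{10}
$$
The function $x\mapsto\psi^*(x)+\psi(t)-xt$ vanishes together with its derivative at $x=\psi'(t)$, and its second derivative is $\asymp1$. So the inner integral is $\asymp1$, and $\|\mathcal Lf\|\asymp\|f\|_2$.

Conversely, let $F\in\mathcal F_\varphi$. The sub-mean value inequality gives $\sup_{|x|\le R}\int|F(x+iy)|^2dy<\infty$ for every $R$. By the Paley–Wiener theorem for a strip, there is a function $f_1$ with $f_1e^{xt}\in L^2$ for all real $x$ and $F(z)=\int f_1(t)e^{zt}dt$. Identity (10) applies to $f=f_1e^\psi$ and shows that $f\in L^2$. Thus $F=\mathcal Lf$. ∎

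Put $q(t)=e^{\psi(t)}/P_0(e^{ct})$. By (6) and (9), $|q|\asymp1$. By (8),
$$
v_n(t)=\gamma_n\,q(t)\,e^{(b+cn)t-\psi(t)}.
$$
Take the supremum of the modulus over $t$ and use (7). This gives $|\gamma_n|\asymp e^{-\varphi(b+cn)}$. Now define
$$
z_{n,\mu}=b+cn+2\pi i\mu,\qquad Z=\{z_{n,\mu}:n\in\mathbb Z,\ \mu\in M\}.
$$
The points $z_{n,\mu}$ are distinct and separated, because $\sigma>0$ and $M$ is separated. We have
$$
(T_vf)_{n,\mu}=\gamma_n\,\mathcal L(qf)(z_{n,\mu}),\qquad |\gamma_n|\asymp e^{-\varphi(z_{n,\mu})}.
$$
So $T_v$ equals $R_Z$ up to the isomorphism $f\mapsto\mathcal L(qf)$ and a bounded invertible diagonal operator. By Fact C,
$$
\mathcal G\text{ is a frame}\iff D^-_\varphi(Z)>1,\qquad
\mathcal G\text{ is a Riesz sequence}\iff D^+_\varphi(Z)<1.\tag{11}
$$

### 3.4. The densities

**Lemma 7.** $D_\varphi^-(Z)=D^-(\Lambda,m)D^-(M)$ and $D_\varphi^+(Z)=D^+(\Lambda,m)D^+(M)$.

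*Proof.* We first check that discs may be replaced by other shapes. Let $\nu$ be the counting measure of $Z$. For a bounded convex set $K$ with nonempty interior, put
$$
d_K(r)=\inf_z\frac{\nu(z+rK)}{\nu_\varphi(z+rK)}.
$$
Let $K'$ be another such set. Both measures are uniformly bounded on unit discs. So for fixed $r$, Fubini's theorem gives
$$
\int_{\zeta+RK'}\nu(z+rK)\,dA(z)=r^2|K|\,\nu(\zeta+RK')+O_r(R)\qquad(R\to\infty),
$$
uniformly in $\zeta$, and the same holds for $\nu_\varphi$. Integrate the inequality $\nu(z+rK)\ge d_K(r)\nu_\varphi(z+rK)$ over $z\in\zeta+RK'$. Since $\nu_\varphi(\zeta+RK')\asymp R^2$, we obtain
$$
\liminf_{R\to\infty}d_{K'}(R)\ge d_K(r)\qquad\text{for every }r.
$$
By symmetry in $K$ and $K'$, the limit of $d_K(r)$ exists and does not depend on $K$. The same argument with reversed inequalities applies to the supremum.

Take the parallelogram $K=\{sc/\sigma+iy:0\le s,y<1\}$. Write an arbitrary point as $z=b+s_0c/\sigma+iy_0$ with $s_0,y_0\in\mathbb R$, and put
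$$
I=(\psi')^{-1}\big([\beta+s_0,\ \beta+s_0+r)\big),\qquad J=\tfrac1{2\pi}[y_0,\ y_0+r).
$$
By (9), $|I|\asymp r$ and $n_\Lambda(I)=r/\sigma+O(1)$. The point $z_{n,\mu}$ lies in $z+rK$ exactly when $\sigma n\in[s_0,s_0+r)$ and $\mu\in J$. Hence
$$
\nu(z+rK)=\big(n_\Lambda(I)+O(1)\big)\,\#(M\cap J).
$$
On the other hand,
$$
\nu_\varphi(z+rK)=\frac r{2\pi}\int_{\beta+s_0}^{\beta+s_0+r}(\psi^*)''(x)\,dx=|J|\,|I|.
$$
Therefore
$$
\frac{\nu(z+rK)}{\nu_\varphi(z+rK)}=\frac{n_\Lambda(I)}{|I|}\cdot\frac{\#(M\cap J)}{|J|}+O(1/r).
$$

The first factor depends only on $s_0$ and the second only on $y_0$, so infima and suprema can be taken separately. Those of the second factor tend to $D^-(M)$ and $D^+(M)$.

For the first factor, let $e(r)=\inf_{s_0}n_\Lambda(I)/|I|$. Since $|I|\asymp r$, we have $\liminf_{r\to\infty} e(r)\ge D^-(\Lambda,m)$. For fixed $r$, the intervals $I$ with $s_0\in r\mathbb Z$ have bounded length and tile $\mathbb R$, so $D^-(\Lambda,m)\ge e(r)$. Thus $e(r)\to D^-(\Lambda,m)$. In the same way, the supremum tends to $D^+(\Lambda,m)$. ∎

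Lemma 7 and (11) prove Theorem 1 when $\Lambda$ is relatively dense.

## 4. Large gaps and non-separated sets

**End of the proof of Theorem 1.** Suppose that $\Lambda$ is not relatively dense. By Fact A,
$$
|\langle\pi(z)g^{(j)},\pi(z')g^{(l)}\rangle|\lesssim(1+|z-z'|)^{-3},\qquad 0\le j,l<\max m.\tag{12}
$$

(i) Here $D^-(\Lambda,m)=0$. Take $f=g(\cdot-x)$ with $\operatorname{dist}(x,\Lambda)\to\infty$. By (12), the $\ell^2$ norm of the coefficients of $f$ with respect to $\mathcal G$ tends to zero. So $\mathcal G$ is not a frame, as claimed.

(ii) For large $R$ put
$$
\Lambda_R=\Lambda\cup\{x\in R\mathbb Z:\operatorname{dist}(x,\Lambda)\ge R\},
$$
with $m=1$ at the new points, and let $\mathcal G_R\supset\mathcal G$ be the corresponding system. The set $\Lambda_R$ is relatively dense, it is separated uniformly in $R$, and
$$
D^+(\Lambda,m)\le D^+(\Lambda_R,m)\le D^+(\Lambda,m)+1/R.
$$
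If $D^+(\Lambda,m)D^+(M)<1$, then $\mathcal G_R$ is a Riesz sequence for large $R$ by Section 3. Hence so is $\mathcal G$.

Conversely, let $\mathcal G$ be a Riesz sequence. Split $\mathcal G_R$ into blocks: $\mathcal G$ itself, and $\mathcal G(g,\{x\}\times M)$ for each new point $x$. Up to unimodular factors, each new block is a translate of a subfamily of $\mathcal G$. So all blocks satisfy the Riesz bounds of $\mathcal G$. Time nodes in different blocks are at distance at least $R$. By (12) and Schur's test, the part of the Gram matrix outside the diagonal blocks has norm $O(1/R)$. Thus $\mathcal G_R$ is a Riesz sequence for large $R$, and Section 3 gives
$$
D^+(\Lambda,m)D^+(M)\le D^+(\Lambda_R,m)D^+(M)<1.\qquad∎
$$

**Proof of Corollary 2.** Sufficiency follows from Theorem 1 and Fact A.

Conversely, let $\mathcal G(g,\Lambda\times M)$ be a frame. By Fact B, $\Lambda$ and $M$ are finite unions of separated sets. For $0<\epsilon<1$, choose maximal $\epsilon$-separated subsets $\Lambda'\subset\Lambda$ and $M'\subset M$. For each $z\in\Lambda\times M$, choose $z'\in\Lambda'\times M'$ whose coordinates differ from those of $z$ by at most $\epsilon$.

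We have $\partial_x\mathcal V_gf=-\mathcal V_{g'}f$ and $\partial_\omega\mathcal V_gf=-2\pi i\,\mathcal V_{tg}f-2\pi ix\,\mathcal V_gf$. The last term does not affect the modulus of $\mathcal V_gf$. Hence
$$
|\mathcal V_gf(z)|\le|\mathcal V_gf(z')|+\epsilon\int_0^1\big(|\mathcal V_{g'}f|+2\pi|\mathcal V_{tg}f|\big)\big(z+s(z'-z)\big)\,ds .
$$
The fibres of $z\mapsto z'$ have cardinality bounded independently of $\epsilon$. By the frame inequality, Minkowski's inequality and Fact A,
$$
\|f\|_2\le C\|\mathcal V_gf\|_{\ell^2(\Lambda'\times M')}+C\epsilon\|f\|_2,
$$
with $C$ independent of $\epsilon$. So $\mathcal G(g,\Lambda'\times M')$ is a frame for small $\epsilon$, and Theorem 1 gives $D^-(\Lambda')D^-(M')>1$. ∎

## 5. Proof of Theorem 3

**(i)** Let $f(t)=\overline{g(-t)}$ and $\ell(t)=(1+e^{ct})^{-1}$, where $c=a+b$. For real $x\ne0$,
$$
g(-t)g(t-x)=\frac{e^{-bx}e^{ct}}{(1+e^{ct})(1+e^{c(t-x)})}
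=\frac{e^{-bx}}{1-e^{-cx}}\big(\ell(t-x)-\ell(t)\big).
$$
Now $\ell(t-x)-\ell(t)=-\int_0^x\ell'(t-s)\,ds$, and $\ell'\in L^1(\mathbb R)$. By Fubini's theorem,
$$
\langle\pi(x,\omega)g,f\rangle=-\frac{e^{-bx}}{1-e^{-cx}}\int_0^xe^{2\pi i\omega s}\,ds\int_{\mathbb R}\ell'(t)e^{2\pi i\omega t}\,dt .
$$
This vanishes on the union of hyperbolas
$$
H=\{(x,\omega):x\omega\in\mathbb Z\setminus\{0\}\}.
$$
(For $a=b>0$, this can also be read off from the classical formula for the ambiguity function of the hyperbolic secant.)

Let $z=(x,\omega)$ be a point of the lattice $D^{-1/2}\mathbb Z^2$ with $|z|_\infty>4\sqrt D$. There is a nonzero integer within distance $1$ of $x\omega$. So we can move $z$ into $H$ by changing the coordinate of smaller modulus by at most $1/|z|_\infty<D^{-1/2}/4$.

Let $S$ be the set of the moved points. It is separated. It arises from the lattice by a bounded perturbation and the removal of finitely many points, so $D^-(S)=D^+(S)=D$. The nonzero function $f$ is orthogonal to $\mathcal G(g,S)$.

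**(ii)** We use the following evaluation, which goes back to Ramanujan [R]:
$$
E(y):=\int_{\mathbb R}\frac{e^{\pi it^2+2\pi iyt}}{\cosh\pi t}\,dt=\frac{e^{-\pi i/4}+ie^{-\pi iy^2}}{\cosh\pi y},\qquad y\in\mathbb R.\tag{13}
$$
To verify it, rotate the contour to $\Gamma=e^{\pi i/4}\mathbb R$. No pole is crossed, and the integral over $\Gamma$ is an entire function of $y$. The only pole between $\Gamma$ and $\Gamma+i$ is $t=i/2$, so the residue theorem gives
$$
E(y)-e^{-2\pi y}E(y+i)=2e^{-\pi i/4-\pi y}.
$$
Since $1+e^{-2\pi t}=2e^{-\pi t}\cosh\pi t$, we also have
$$
E(y)+E(y+i)=2\int_\Gamma e^{\pi it^2+2\pi i(y+i/2)t}\,dt=2i\,e^{\pi y-\pi iy^2}.
$$
Eliminating $E(y+i)$ yields (13).

Let $y=\sqrt7\,(n+\frac12)$ with $n\in\mathbb Z$. Then $y^2=7n(n+1)+\frac74\equiv-\frac14\pmod 2$. So $ie^{-\pi iy^2}=e^{3\pi i/4}=-e^{-\pi i/4}$, and $E(y)=0$.

Now $g=1/(2\cosh\pi t)$. For the bounded function $f(t)=e^{\pi it^2+\pi i\sqrt7\,t}$, the substitution $t\mapsto t+x$ gives
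$$
|\mathcal V_gf(x,\omega)|=\tfrac12\big|E\big(x-\omega+\tfrac{\sqrt7}2\big)\big|.
$$
Thus $\mathcal V_gf$ is bounded and vanishes whenever $\omega-x\in\sqrt7\,\mathbb Z$. The lattice in (ii) lies in this set. By Fact B, the Gabor system over it is not a frame. ∎

## 6. Proof of Theorem 4

Suppose first that $h(t)=e^{-c_2t^2+c_1t+c_0}$ with $\operatorname{Re}c_2>0$. Up to a constant, $h$ is obtained from $e^{-\pi t^2}$ by a dilation, multiplication by a chirp $e^{i\theta t^2}$, and a time-frequency shift. Up to unimodular factors, these unitary operators map Gabor systems to Gabor systems and change the index set by a linear map of determinant $1$. So the claim follows from the Gaussian theorem [L, S, SW].

Now suppose that $h$ is not of this form. We construct a bounded, quasi-periodic short-time Fourier transform whose zero set has density greater than $1$. The winding number count below is the one familiar from the theory of the Zak transform.

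**Step 1: a zero of index $+1$.** The functions $h$, $h'$ and $th$ are linearly independent. Indeed, a nontrivial relation not involving $h'$ forces $h=0$. A relation involving $h'$ makes $h$ the exponential of a quadratic polynomial, and then $\operatorname{Re}c_2>0$ because $h$ is Schwartz.

At the origin,
$$
\mathcal V_hf=\langle f,h\rangle,\qquad \partial_x\mathcal V_hf=-\langle f,h'\rangle,\qquad \partial_\omega\mathcal V_hf=-2\pi i\langle f,th\rangle .
$$
So there is $f_0\in\operatorname{span}(h,h',th)$ with $\mathcal V_hf_0(x,\omega)=x+i\omega+O(x^2+\omega^2)$. Fix a small circle $\Gamma_0$ about the origin on which $\mathcal V_hf_0$ has no zeros and has winding number $+1$.

**Step 2: periodization.** Let $f$ be a Schwartz function and $N$ a positive integer. The series $\sum_{j,k\in\mathbb Z}\pi(Nj,Nk)f$ defines a tempered distribution. Its transform under $\mathcal V_h$ is
$$
\Theta_Nf(x,\omega)=\sum_{j,k}e^{-2\pi iNj\omega}\,\mathcal V_hf(x-Nj,\omega-Nk).
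$$
Every function $F=\Theta_Nf$ is smooth and bounded, and satisfies
$$
F(x,\omega+N)=F(x,\omega),\qquad F(x+N,\omega)=e^{-2\pi iN\omega}F(x,\omega).\tag{14}
$$
By Fact A, $\Theta_Nf_0\to\mathcal V_hf_0$ locally uniformly as $N\to\infty$. Fix $N$ so large that $\Theta_Nf_0$ has no zeros on $\Gamma_0$, has winding number $+1$ there, and
$$
\sum_{(j,k)\ne(0,0)}|\mathcal V_hh(Nj,Nk)|<\|h\|_2^2.
$$
This inequality implies that $\Theta_N(\pi(z)h)(z)\ne0$ for every $z\in\mathbb R^2$. By compactness and (14), there are Schwartz functions $f_1,\dots,f_p$ such that $\Theta_Nf_1,\dots,\Theta_Nf_p$ have no common zero.

**Step 3: nondegenerate zeros.** For $\xi\in\mathbb C^p$ put $F_\xi=\Theta_N(f_0+\sum_l\xi_lf_l)$. The map $(z,\xi)\mapsto F_\xi(z)$ is a submersion from $\mathbb R^2\times\mathbb C^p$ to $\mathbb C$. By the parametric form of Sard's theorem, $0$ is a regular value of $F_\xi$ for almost every $\xi$. Fix such a $\xi$, so small that $F_\xi$ still has winding number $+1$ on $\Gamma_0$.

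The zero set $S$ of $F_\xi$ is closed, discrete and $N\mathbb Z^2$-periodic, hence separated.

**Step 4: counting.** Let $n_+$ and $n_-$ be the numbers of zeros modulo $N\mathbb Z^2$ with positive and negative Jacobian. Choose a translate of $[0,N]^2$ whose boundary avoids $S$. By (14), the contributions of its horizontal sides to the winding number of $F_\xi$ cancel, and the vertical sides together contribute $-N^2$. Thus $n_+-n_-=-N^2$.

The winding number on $\Gamma_0$ shows that $n_+\ge1$. Therefore
$$
D^-(S)=\frac{n_++n_-}{N^2}=1+\frac{2n_+}{N^2}>1 .
$$
But $F_\xi$ is the bounded, nonzero transform of a tempered distribution, and it vanishes on $S$. By Fact B, $\mathcal G(h,S)$ is not a frame. ∎
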